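\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\A{{\cal A}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A short proof of the Gavrilov--Iliev bounds for cubic perturbations of quartic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the system
$$\dot x=H_y+\eps f(x,y),\qquad \dot y=-H_x+\eps g(x,y),\qquad H=\tfrac12y^2+U(x),$$
with a non-symmetric quartic $U$ and arbitrary cubic $f,g$. Gavrilov and Iliev showed that a period annulus gives birth to at most 5, 7 or 8 limit cycles in the interior eight-loop, saddle-loop and exterior eight-loop cases, and that the bound 5 is attained. We give a shorter, self-contained proof. The coefficients of the displacement map are found without recursion: one lemma on almost reversible equations and one shear of the plane yield $M_2$, $M_3$ and $M_4$ in a few lines each. The zeros of the resulting Abelian integrals, with polynomial coefficients of any degree, are counted in all three cases from a single table and Cauchy's theorem.
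\end{abstract}

\tableofcontents

\section{Introduction}

Let $U$ be a real polynomial of degree four which is not symmetric, that is, $U(s-x)\not\equiv U(x)$ for every $s\in\R$. Put $H=\frac12y^2+U(x)$. Our subject is the system
\begin{equation}\label{per}
\dot x=H_y+\eps f(x,y),\qquad \dot y=-H_x+\eps g(x,y),
\end{equation}
where $f,g$ are real polynomials of degree at most three, independent of $\eps$. If there are periodic orbits for $\eps=0$, we are in one of four cases:
$$\begin{array}{ll}
U\to-\infty,\ \mbox{three real critical points} & \mbox{saddle-loop,}\\
U\to+\infty,\ \mbox{three real critical points} & \mbox{eight-loop,}\\
U\to+\infty,\ \mbox{two real critical points} & \mbox{cuspidal loop,}\\
U\to+\infty,\ \mbox{one real critical point} & \mbox{global center.}
\end{array}$$
Fix a period annulus, filled by ovals $\delta(h)\subset\{H=h\}$, $h\in\Sigma$, oriented by the flow. The displacement along the $x$-axis, measured by the value of $H$, expands as
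$$d(h,\eps)=\eps M_1(h)+\eps^2M_2(h)+\cdots .$$
The orbits of (\ref{per}) satisfy $dH=\eps\omega$, where $\omega=g\,dx-f\,dy$. We write
\begin{equation}\label{form}
\omega=dQ+\bigl(N(x)+cy^2\bigr)y\,dx-\eta,\qquad
\eta=\tfrac13y\,(y\,dL-L\,dy),\qquad L=\lambda x+\mu x^2,
\end{equation}
with $\deg Q\le4$, $\deg N\le2$ and constants $c,\lambda,\mu$. This is possible because $d\eta=y\,dy\wedge dL$, so that the differential of the last two terms, $(N+3cy^2-yL')\,dy\wedge dx$, is the general two-form of degree two.

\begin{theorem}\label{t1}
On any period annulus the following are equivalent:

{\rm (i)} $d(h,\eps)\equiv0$;

{\rm (ii)} $M_1=M_2=M_3=M_4\equiv0$;

{\rm (iii)} $N=0$, $c=0$, and either $L=0$ (the system is Hamiltonian) or $Q$ is even in $y$ (the system is reversible).
\end{theorem}

Let $I_k(h)=\oint_{\delta(h)}x^ky\,dx$, and let $\A_n$ be the space of the functions $\alpha I_0+\beta I_1+\gamma I_2$, where $\alpha,\beta,\gamma$ are real polynomials in $h$ of degree at most $n$.

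\begin{theorem}\label{t2}
On any period annulus, the first coefficient $M_k$ which is not identically zero belongs to $\A_1$. Every element of $\A_1$ is the coefficient $M_2$ of a perturbation with $M_1\equiv0$.
\end{theorem}

The main result concerns the limit cycles which lie, for small $\eps$, in an arbitrary fixed compact part of the open annulus. Cycles and zeros are always counted with multiplicity.

\begin{theorem}\label{t3}
The number of limit cycles of $(\ref{per})$ born from a period annulus is at most

{\rm (i)} five, for either annulus inside the eight-loop, and five is attained;

{\rm (ii)} eight, for the annulus outside the eight-loop;

{\rm (iii)} seven, in the saddle-loop case.
\end{theorem}

The upper bounds follow from Theorem \ref{t2} and the case $n=1$ of the next statement. Indeed, if $d\equiv0$ there are no limit cycles. Otherwise $\eps^{-k}d\to M_k$ uniformly in a complex neighborhood of each compact subinterval of $\Sigma$, and Rouch\'e's theorem applies.

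\begin{theorem}\label{t4}
The space $\A_n$ has dimension $3n+3$. A nonzero element of it has at most $3n+2$ zeros in $\Sigma$ in the interior eight-loop case, at most $4n+3$ in the saddle-loop case, and at most $4n+4$ in the exterior eight-loop case.
\end{theorem}

These four theorems are due to Gavrilov and Iliev \cite{GI}; our purpose is to simplify their proof. (A further result of \cite{GI}, on small-amplitude cycles for particular $U$, is not needed for them and is not discussed here.) Most of the computation in \cite{GI} goes into four steps of Fran\c{c}oise's recursion \cite{Fr}, with a splitting into three subcases. The symmetric eight-loop was later treated in the same way by Iliev, Li and Yu \cite{ILY}.

We replace the recursion by two observations. First, the leading term of the displacement is an integral of the part of the equation which breaks the reversibility. This is a quantitative form of Poincar\'e's symmetry principle. Second, the form $\eta$ is invariant under the shear $(L,y)\mapsto(L+ty,y)$, and when $M_2\equiv0$ this shear removes the main symmetry-breaking term. The coefficients $M_3$ and $M_4$ are then read from Taylor's formula. We have not seen this use of the shear elsewhere.

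For Theorem \ref{t4} we keep the plan of Petrov \cite{Pe}, Gavrilov \cite{G99} and \cite{GI}: divide by a period of the first kind and study determinants of periods along the cut. Related estimates are in Liu \cite{Liu}. Our version needs neither a Picard--Fuchs system nor the reciprocity law. In place of the argument principle it uses the orthogonality argument familiar from Nikishin systems \cite{NS}. Apart from textbook facts, the only result quoted is the Picard--Lefschetz formula.

The coefficients $M_k$ are computed in Section 2. Section 3, which does not depend on it, determines when an Abelian integral vanishes identically. Section 4 proves Theorem \ref{t4}, and Section 5 gives the lower bound.

\section{The coefficients $M_k(h)$}

For a polynomial $P(x)$ put $I[P]=\oint_{\delta(h)}Py\,dx$. Since $y\,dy=-U'dx$ on the level curves, integration by parts gives
\begin{equation}\label{parts}
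\oint R'(x)\,y^3dx=3\oint R\,U'y\,dx .
\end{equation}
We also use the following special case of Proposition \ref{p5} below:
\begin{equation}\label{star}
\mbox{\it if $\deg P\le6$, then $I[P]\in\A_1$, and $I[P]\equiv0$ only when $P\in\R\,U'$.}
\end{equation}
Let $\sigma(x,y)=(x,-y)$. The words even and odd refer to $\sigma$ in this section.

\subsection{The coefficient $M_1(h)$}

\begin{proposition}\label{p1}
One has $M_1=I[N+3cxU']$. It vanishes identically only if $N=0$ and $c=0$.
\end{proposition}

\begin{proof}
The reflection $\sigma$ preserves $\eta$ and reverses $\delta(h)$, so $\oint\eta=0$. Now use $M_1=\oint\omega$, (\ref{parts}) and (\ref{star}), recalling that $\deg N\le2$.
\end{proof}

From now on $M_1\equiv0$. The equation of the orbits becomes
\begin{equation}\label{eq}
dF+\eps\eta=0
\end{equation}
with $F=H-\eps Q$. If $L=0$, then $F$ is a first integral and $d\equiv0$. We therefore assume that $L\ne0$.

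\subsection{Almost reversible equations}

Fix $h_0\in\Sigma$, and let $x_-<x_+$ be the points where $\delta(h_0)$ meets the $x$-axis. Take the segment $[x_-,x_+]$; if $L'$ has a zero inside it, go around this zero along a small half-circle in $\C$. The preimage $\Gamma$ of this arc in the complex curve $\{H=h_0\}$ is a simple loop homotopic to $\delta(h_0)$, and $\sigma$ maps it to itself with the opposite orientation.

Holonomy depends only on the homotopy class of a loop. Hence, for $h$ near $h_0$, $d(h,\eps)$ is the displacement of (\ref{eq}) along $\Gamma$ on the complex transversal $\{y=0\}$. In the rest of this section, $\oint$ is taken over the continuation of $\Gamma$ to the level $h$. For polynomial forms this is the integral over $\delta(h)$.

\begin{lemma}\label{l1}
Let $F=H+O(\eps)$ be any function of $(x,y,\eps)$ holomorphic near $\Gamma\times\{0\}$. If $F$ is even, the displacement of $(\ref{eq})$ along $\Gamma$ is zero. If the odd part of $F$ is $\eps^kG+O(\eps^{k+1})$, $k\ge1$, the displacement is
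$$\eps^{k+1}\oint G\,dL+O(\eps^{k+2}).$$
\end{lemma}

\begin{proof}
Split $F=F_e+F_o$ into even and odd parts. The reflection $\sigma$ preserves the form $\theta=dF_e+\eps\eta$, fixes $\{y=0\}$ pointwise, and exchanges the two halves of $\Gamma$ which join $x_-$ to $x_+$. So these halves have the same holonomy for $\theta=0$, and the holonomy along $\Gamma$ is the identity. This proves the first claim.

It follows that the restriction of $H$ to the transversal extends to a single-valued first integral $H_\eps=H+O(\eps)$ of $\theta$ near $\Gamma$. Write $dH_\eps=m\theta$, where $m=1+\eps m_1+\cdots$. The terms of order $\eps$ in $d(m\theta)=0$ give $dm_1\wedge dH=-d\eta=dL\wedge dH$. Thus $dm_1=dL$ along the level curves of $H$. Finally,
$$m\,(dF+\eps\eta)=d(H_\eps+mF_o)-F_o\,dm,$$
and $H_\eps+mF_o=H$ on the transversal. Integrating along a leaf of (\ref{eq}) from the transversal back to it, we find that the displacement is $\int F_o\,dm=\eps^{k+1}\oint G\,dm_1+O(\eps^{k+2})$.
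\end{proof}

\subsection{The coefficient $M_2(h)$}

Write
$$Q=E+u(x)y+v(x)y^3,\qquad E=E_0(x)+E_1(x)y^2+ey^4,$$
where $E_0,u,E_1,v$ have degrees at most $4,3,2,1$ respectively.

\begin{proposition}\label{p2}
One has $M_2=-I[uL'+3RU']$, where $R'=vL'$ and $R(0)=0$. If $M_2\equiv0$, then $v=0$ and $uL'=\kappa U'$ for a constant $\kappa$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l1} with $k=1$, $G=-uy-vy^3$, and then (\ref{parts}). If $v\ne0$, then
$$6\ge\deg RU'\ge\deg L'+4>\max(\deg uL',\,3),$$
so $M_2\not\equiv0$ by (\ref{star}). If $v=0$, the claim is (\ref{star}) itself.
\end{proof}

If $\kappa=0$, then $Q$ is even and $d\equiv0$ by Lemma \ref{l1}. It remains to treat the case $M_2\equiv0$, $\kappa\ne0$.

\subsection{The coefficient $M_3(h)$}

Since $L'$ divides $U'$, it does not vanish at $x_\pm$, and hence it has no zero on $\Gamma$. So $L$ may replace $x$ as a local coordinate at each point of $\Gamma$. Let $\partial=\frac1{L'}\frac{\partial}{\partial x}$ be the derivative with respect to $L$. Then $u=\kappa\,\partial U$, and
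\begin{equation}\label{F}
F=\tfrac12y^2+U-\eps\kappa\,y\,\partial U-\eps E .
\end{equation}
For small $t$, the flow $\Phi_t$ of the vector field $y\partial$ is defined and holomorphic near $\Gamma$. It is the shear $(L,y)\mapsto(L+ty,y)$. It preserves $\eta=\frac13y(y\,dL-L\,dy)$ and fixes $\{y=0\}$ pointwise. Therefore \emph{replacing $F$ by $F\circ\Phi_t$ in $(\ref{eq})$ does not change the displacement}. By Taylor's formula,
\begin{equation}\label{taylor}
(U-ty\,\partial U)\circ\Phi_t=U-\tfrac12t^2y^2\partial^2U-\tfrac13t^3y^3\partial^3U+O(t^4).
\end{equation}

\begin{proposition}\label{p3}
One has $M_3=-\kappa\,I[E_0'+3E_1U']$. If $M_3\equiv0$, then $E=bU+\psi(y)$, with a constant $b$ and an even polynomial $\psi$.
\end{proposition}

\begin{proof}
Take $t=\eps\kappa$. By (\ref{F}) and (\ref{taylor}), the odd part of $F\circ\Phi_t$ is $-\eps^2\kappa\,y\,\partial E+O(\eps^3)$. Lemma \ref{l1} gives $M_3=-\kappa\oint yE_x\,dx$, and (\ref{parts}) gives the formula. If $M_3\equiv0$, then $E_0'+3E_1U'\in\R\,U'$ by (\ref{star}). As $\deg E_0'\le3$, this forces $E_1$ to be constant and $E_0'\in\R\,U'$.
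\end{proof}

\subsection{The coefficient $M_4(h)$}

\begin{proposition}\label{p4}
If also $M_3\equiv0$, then $M_4=-\kappa\,I[uu']\not\equiv0$.
\end{proposition}

\begin{proof}
Now take $t=\eps\kappa/(1-\eps b)$, so that
$$F=\tfrac12y^2-\eps\psi(y)+(1-\eps b)(U-ty\,\partial U).$$
By (\ref{taylor}), the odd part of $F\circ\Phi_t$ is $-\frac13\eps^3\kappa^3y^3\partial^3U+O(\eps^4)$. Lemma \ref{l1} and (\ref{parts}) give
$$M_4=-\tfrac13\kappa^3\oint y^3\,d(\partial^2U)=-\kappa^3\oint(\partial^2U)\,U'y\,dx=-\kappa\oint uu'y\,dx .$$
The degree of $u$ is 2 or 3. If $M_4\equiv0$, then by (\ref{star}) $uu'$ is a nonzero multiple of $U'$. In that case $u$ is quadratic and $U$ is a function of $u$, so $U$ is symmetric, a contradiction.
\end{proof}

Propositions \ref{p1}--\ref{p4} show that (ii) implies (iii) in Theorem \ref{t1}. We saw on the way that (iii) implies (i), and (i) clearly implies (ii). All four formulas have the form $I[P]$ with $\deg P\le6$, which proves the first part of Theorem \ref{t2}.

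\section{The space of Abelian integrals}

The next statement is known; see \cite{G98} and, for vanishing cycles, \cite{CM}. We give a direct proof which covers every period annulus. As in \cite{CM}, the question is reduced to one about the two ends of the oval.

\begin{proposition}\label{p5}
{\rm (i)} $I[R']\equiv0$ if and only if the polynomial $R$ is a polynomial in $U$.

{\rm (ii)} $\A_n=\{I[P]:\deg P\le4n+2\}$, and $\dim\A_n=3n+3$.
\end{proposition}

\begin{proof}
(i) The ``if'' part is clear, since $U=h-\frac12y^2$ on $\delta(h)$. Conversely, let $I[R']\equiv0$. Counted with multiplicity, $U'$ has one or three zeros between the ends $x_\pm(h)$ of the oval. In the first case the ovals shrink to a nondegenerate center, near which $U=h_c+z^2$ in a local coordinate $z$. In the second case $\Sigma$ is unbounded and $U=z^4$ in a coordinate $z$ near $x=\infty$. In both cases we write $U=h_c+z^m$ and $h=h_c+\tau^m$, with $\tau$ small or large respectively. The ends of the oval are $z=\pm\tau$.

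Expand $R=\sum c_kz^k$, with $k\ge0$ if $m=2$. Compute the integral over the contour $z=\tau w$, where $w$ runs over a fixed thin ellipse around $[-1,1]$:
$$I[R']=\sqrt2\,\sum_k k\,c_k\,\nu_k\,\tau^{k+m/2},\qquad \nu_k=\oint w^{k-1}\sqrt{1-w^m}\,dw .$$
For odd $k>0$, $\nu_k$ is twice the integral of a positive function over $[-1,1]$, up to sign. For $m=4$, differentiating $w^k(1-w^4)^{3/2}$ gives $k\nu_k=(k+6)\nu_{k+4}$, so $\nu_k\ne0$ for odd $k<0$ too. Thus $c_k=0$ for all odd $k$, which means that $R(x_-(h))=R(x_+(h))$.

The cubic $K(x,\xi)=(U(x)-U(\xi))/(x-\xi)$ has leading form proportional to $(x+\xi)(x^2+\xi^2)$. It is irreducible over $\C$. Indeed, a linear factor would give $U(\zeta x+s)\equiv U(x)$ with $\zeta\in\{-1,\pm i\}$. Iterating this substitution if necessary, we may take $\zeta=-1$. Then $s$ is real, by the coefficient of $x^3$, and $U$ is symmetric.

Since $K$ and $R(x)-R(\xi)$ have infinitely many common zeros, $K$ divides $R(x)-R(\xi)$. The leading forms then show that $4$ divides $\deg R$. Subtract from $R$ a multiple of a power of $U$ to lower its degree, and repeat.

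(ii) By (\ref{parts}), $h\,I[R']=I[R'U+\frac32RU']$, and the polynomial on the right has degree $\deg R'+4$. Hence $h^jI_k=I[P_{jk}]$ with $\deg P_{jk}=4j+k$. The $P_{jk}$ with $j\le n$, $k\le2$, together with the $U^jU'$ with $j<n$, form a basis of the polynomials of degree at most $4n+2$. By (i), the $U^jU'$ span the kernel of $P\mapsto I[P]$ on this space.
\end{proof}

\section{Counting the zeros}

Throughout this section $I=I[P]\not\equiv0$ with $\deg P\le4n+2$, and $U$ is of eight-loop type. The saddle-loop case is reduced to this one by changing $(U,h)$ to $(-U,-h)$.

\subsection{The periods and their imaginary parts}

The two minima of $U$ have different values, since otherwise $U$ would be a constant plus a multiple of the square of a quadratic, hence symmetric. Let $h_1<h_2<h_3$ be the critical values. After a reflection of $x$, we may assume that the left minimum has the value $h_2$. For $h\in(h_2,h_3)$ let $x_1<x_2<x_3<x_4$ be the roots of $U=h$, and put
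$$A=\int_{x_1}^{x_2}\!\frac{P\,dx}{\sqrt{h-U}},\quad
B=\int_{x_2}^{x_3}\!\frac{P\,dx}{\sqrt{U-h}},\quad
C=\int_{x_3}^{x_4}\!\frac{P\,dx}{\sqrt{h-U}},\quad D=A-iB+C .$$
We continue these functions to the upper half-plane. Values on the real axis are limits from above. A subscript $0$ means that $P=1$.

When $h$ passes above $h_3$, $h-U(x)$ stays in the upper half-plane for real $x$. So for $h>h_3$, $D$ is the real integral of $P\,dx/\sqrt{h-U}$ from $x_1$ to $x_4$. Since $I'=\oint P\,dx/y$, the function $I'$ is a nonzero constant multiple of
\begin{itemize}
\item $A$ on $(h_2,h_3)$, or $C$ on $(h_1,h_3)$, in the interior eight-loop case;
\item $B$ on $(h_2,h_3)$ in the saddle-loop case;
\item $D$ on $(h_3,\infty)$ in the exterior eight-loop case.
\end{itemize}
We need three facts about these periods.

\medskip\noindent
{\bf (a) The residue.} The form $P\,dx/\sqrt{h-U}$ is single-valued outside $[x_1,x_2]\cup[x_3,x_4]$, and its integral over a large circle is $\pm2(A-C)$. Expanding it in powers of $h/U$, we see that
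$$q(h):=A-C$$
is a real polynomial of degree at most $n$. It has degree exactly $j$ for $P=x^{4j+1}$, and it is zero for $P=1$. In particular $C_0=A_0$.

\medskip\noindent
{\bf (b) The critical values.} Up to sign, $2A$, $2iB$, $2C$ are periods over the cycles which vanish at $h_2$, $h_3$, $h_1$. The middle cycle has intersection index $\pm1$ with each of the other two, which are disjoint. The Picard--Lefschetz formula \cite{AGV} says that near a critical value $h_j$ the period $\Pi$ over the vanishing cycle is holomorphic, and the period over a cycle meeting it with index $\iota$ is $\pm\frac{\iota}{2\pi i}\Pi\log(h-h_j)$ plus a holomorphic function. So the following functions are holomorphic:
$$\begin{array}{llll}
\mbox{at }h_1:\quad & A, & C, & B+\frac1{2\pi}C\log(h-h_1);\\[1mm]
\mbox{at }h_2: & A, & C, & B+\frac1{2\pi}A\log(h-h_2);\\[1mm]
\mbox{at }h_3: & B, & A+\frac1{2\pi}B\log(h_3-h),\quad & C+\frac1{2\pi}B\log(h_3-h).
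\end{array}$$
The signs at $h_2$ and $h_3$ are forced by the positivity of $A_0,B_0,C_0$ on $(h_2,h_3)$. The sign at $h_1$ is the same as at $h_2$, because $A_0=C_0$ means that the two cycles are homologous on the compactified curve.

\medskip\noindent
{\bf (c) Size.} Up to constant factors, $A_0,B_0,D_0$ are periods of the holomorphic differential of an elliptic curve over nontrivial cycles. So they do not vanish at regular values of $h$. They stay away from zero near each $h_j$ as well, by (b) and because the small-oscillation periods $C_0(h_1)$, $A_0(h_2)$, $B_0(h_3)$ are positive. In particular $A_0>0$ on $(-\infty,h_3)$. Also $D_0>0$ on $(h_3,\infty)$.

After the substitution $x=h^{1/4}\xi$, $y=h^{1/2}\zeta$, the curve $H=h$ tends to a smooth elliptic curve as $h\to\infty$. Therefore $|A_0|,|B_0|,|D_0|$ have exact order $|h|^{-1/4}$, while $A,B,C,D=O(|h|^{n+1/4})$.

\medskip
Now define
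$$W_1=AB_0-BA_0,\quad W_2=CB_0-BA_0,\quad W_3=W_1+W_2,\quad W_4=W_1+2W_2-iqA_0 .$$
By (c), the $W_j$ are $O(|h|^n)$, and the quotients $A/A_0$, $C/A_0$, $B/B_0$, $D/D_0$ are $O(|h|^{n+1/2})$. All these functions grow at most logarithmically at $h_1,h_2,h_3$. The table lists \emph{twice the imaginary part} of each function in its left column.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 & (-\infty,h_1) & (h_1,h_2) & (h_2,h_3) & (h_3,\infty)\\ \hline
A,\ C & 0 & 0 & 0 & B\\
B & -(A+C) & -A & 0 & 0\\
D & -2B-i(A+C) & -2B-iA & -2B & 0\\ \hline
A\bar A_0 & 0 & 0 & 0 & -W_1\\
C\bar A_0 & 0 & 0 & 0 & -W_2\\
B\bar B_0 & -W_3 & -W_1 & 0 & 0\\
D\bar D_0 & W_3 & W_4 & 2W_3 & 0\\ \hline
W_1 & -qA_0 & 0 & 0 & 0\\
W_2 & qA_0 & qA_0 & 0 & 0\\
W_3 & 0 & qA_0 & 0 & 0\\
W_4 & -qA_0 & 0 & -2qA_0 & -qD_0
\end{array}$$
The first two rows are read from (b), starting on $(h_2,h_3)$, where $A,B,C$ are real. The other rows follow by substitution. For the middle block use $\im(Z\bar Z_0)=Z_0\im Z-Z\im Z_0$. For instance, on $(h_1,h_2)$,
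$$2\im(D\bar D_0)=(2A_0-iB_0)(-2B-iA)+(A-iB+C)(2B_0+iA_0)=W_4 .$$
From (b) we also get
\begin{equation}\label{logs}
\begin{array}{lll}
W_1=-\frac1{2\pi}qA_0\log(h-h_1)+O(1),\quad & W_2=O(1)\quad & \mbox{at }h_1,\\[1mm]
W_2=\phantom{-}\frac1{2\pi}qA_0\log(h-h_2)+O(1), & W_1=O(1) & \mbox{at }h_2.
\end{array}
\end{equation}

\subsection{A counting lemma}

Let $\varphi$ be holomorphic in the upper half-plane and continuous up to $\R\setminus\{h_1,h_2,h_3\}$, with at most logarithmic growth at the $h_j$. If $\varphi$ is real on the real axis outside a closed set $S\subset\R$, it extends by reflection to a holomorphic function on $\C\setminus S$.

\begin{lemma}\label{l2}
Let $S$ be a closed interval or half-line, and let $\varphi=O(|h|^{m+1/2})$ at infinity. If $\im\varphi$ is not identically zero on $S$ and changes sign there at most $s$ times, then $\varphi$ has at most $m+s+1$ zeros in $\C\setminus S$. For $s=0$ and even $m$, this also holds when $S$ is the complement in $\R$ of a bounded open interval.
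\end{lemma}

\begin{proof}
Otherwise there is a real polynomial $w$ of degree at least $m+s+2$, without zeros on $S$, such that $\varphi/w$ is holomorphic in $\C\setminus S$. In the second case we choose $w$ of the even degree $m+2$. In both cases $w$ has constant sign on $S$. Take a nonzero real polynomial $r$ of degree at most $s$ with $r\im\varphi\ge0$ on $S$. Since $r\varphi/w=O(|h|^{-3/2})$, Cauchy's theorem in the upper half-plane gives $\int_\R r\varphi/w\,dh=0$. But the imaginary part of this integral is $\int_S r\im\varphi/w\,dh\ne0$.
\end{proof}

We shall bound the zeros of $A/A_0$, $C/A_0$, $B/B_0$, $D/D_0$ in slit planes. By Hurwitz's theorem, such zeros of a nonzero function survive a small change of $P$. So by (a) we may assume that
$$\deg q=n,\qquad q(h_1)\,q(h_2)\ne0 .$$
By the table, $\im(qW_j)$ vanishes outside the set $S_j$, where
$$S_1=(-\infty,h_1],\quad S_2=(-\infty,h_2],\quad S_3=[h_1,h_2],\quad S_4=\R\setminus(h_1,h_2),$$
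and on $S_j$ it equals $q^2$ times a function of one strict sign. Lemma \ref{l2} with $m=2n$ and $s=0$ shows that
\begin{equation}\label{one}
qW_j\ \mbox{ has at most $2n+1$ zeros in }\C\setminus S_j .
\end{equation}
For $j=1$ or $4$, the set $S_j\cap S_3$ is contained in $\{h_1,h_2\}$. So each of the $n$ zeros of $q$ is counted in (\ref{one}) for at least one of the indices $j$ and $3$. Adding the two bounds, we obtain
\begin{equation}\label{two}
\#\{\mbox{zeros of $W_j$ off }S_j\}+\#\{\mbox{zeros of $W_3$ off }S_3\}\le3n+2,\qquad j=1,4 .
\end{equation}
It remains to apply Lemma \ref{l2} with $m=n$ to the quotients $Z/Z_0$. Their imaginary parts have the signs of $\im(Z\bar Z_0)$, given in the middle block of the table.

\subsection{The interior eight-loop case}

For $A/A_0$ and $C/A_0$ take $S=[h_3,\infty)$. By (\ref{one}), $W_1$ and $W_2$ change sign there at most $2n+1$ times. So $I'$ has at most $n+(2n+1)+1=3n+2$ zeros in $\Sigma$. Since $I$ tends to zero at the center, Rolle's theorem gives the same bound for $I$.

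\subsection{The saddle-loop case}

For $B/B_0$ take $S=(-\infty,h_2]$. The imaginary part has the sign of $-W_3$ to the left of $h_1$ and of $-W_1$ to the right. By (\ref{logs}), it does not change sign at $h_1$. By (\ref{two}) with $j=1$, it changes sign at most $3n+2$ times on $S$. So $I'$ has at most $4n+3$ zeros in $\Sigma$. Again $I$ tends to zero at the center, and the same bound holds for $I$.

\subsection{The exterior eight-loop case}

For $D/D_0$ take $S=(-\infty,h_3]$. The imaginary part has the sign of $W_4$ on $(h_1,h_2)$ and of $W_3$ on the rest of $S$. By (\ref{logs}), it changes sign neither at $h_1$ nor at $h_2$. By (\ref{two}) with $j=4$, it changes sign at most $3n+2$ times on $S$. So $I'$ has at most $4n+3$ zeros in $\Sigma$, unless $I$ is a nonzero constant. In either event $I$ has at most $4n+4$ zeros. This completes the proof of Theorem \ref{t4}. \qed

\section{The lower bound}

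In (\ref{form}) take $N=0$, $c=0$ and $L'=x-x_0$, where $U'(x_0)\ne0$. Then $uL'=\kappa U'$ is possible only for $u=0$. By Proposition \ref{p2}, the linear map $(u,v)\mapsto M_2$ is therefore injective. Its source and its target $\A_1$ both have dimension six, so it is onto. This finishes the proof of Theorem \ref{t2}.

On an interior annulus of the eight-loop, choose any five points of $\Sigma$ and a nonzero $M_2\in\A_1$ vanishing at them. By Theorem \ref{t4} these zeros are simple. The implicit function theorem, applied to $\eps^{-2}d(h,\eps)$, gives five limit cycles for all small $\eps\ne0$. Theorem \ref{t3} is proved. \qed

\end{document}
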